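\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sO}{\mathscr{O}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Minimal log discrepancies along toric strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

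\begin{abstract}
We bound the log discrepancy of some divisor computing the minimal log discrepancy of a dlt pair by a Mather discrepancy on its smallest stratum. When the stratum is toric, this gives a bound polynomial in the dimension, an ACC for nearby boundaries and a uniform order of determinacy for deformations. On quotient singularities, the Mather discrepancy can be bounded exactly when the minimal log discrepancy is at most one.
\end{abstract}

\maketitle

\section{Introduction}
Shokurov reduced the termination of flips to the lower semi-continuity and the ascending chain condition (ACC) of minimal log discrepancies \cite{Sh04}. Landi has now proved the former \cite{La26}. Kawakita obtained the latter on smooth threefolds by bounding $a_E(X)$ for some divisor $E$ which computes the minimal log discrepancy \cite{K23}, as conjectured in \cite{MN18}. Chen and Lin extended the ACC to bounded families of threefolds \cite{CL26}.

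For termination, the singularity must be allowed to vary without bound. In this setting Han and Luo conjectured that $a_E(X)$ can be bounded in terms of the dimension and the coefficients alone. They proved it for surfaces \cite{HL23}, and terminal threefolds are treated in \cite{HLL22}.

We prove neither this conjecture nor the ACC in general. We prove the bound in every dimension for dlt pairs whose smallest stratum is toric, and we locate an obstruction to extending the method. Our class contains the total spaces of all deformations of Gorenstein toric singularities over smooth bases. Its members need not carry a torus action or be quotients of complete intersections, and their multiplicities and indices are unbounded.

By a \emph{stratified germ} we mean a dlt germ $(x\in X,S+B)$ such that $S=\lfloor S+B\rfloor$ is non-zero, such that $K_X$ and all components of $S+B$ are $\bQ$-Cartier, and such that the intersection $Z$ of the components of $S$ has positive dimension. Adjunction gives a klt pair $(Z,B_Z)$, called the \emph{stratum}. It is \emph{toric} if it is \'etale equivalent at $x$ to a toric variety with an invariant boundary.

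\begin{theorem}[Boundedness]\label{thm:bound}
There is an absolute constant $C$ with the following property. Let $(x\in X,S+B)$ be a stratified germ of dimension $n$ with toric stratum, and suppose that the coefficients of $B$ are at least $r$, where $0<r\le1$. Put $l=Cn^4/r$.
\begin{enumerate}
\item Some divisor $E$ computing $\mld_x(X,S+B)$ has $a_E(X)\le l$.
\item For $0\le b<1$, every divisor $E$ computing $\mld_x(X,bS+B)$ has $a_E(X,B)\le l$.
\end{enumerate}
\end{theorem}

\begin{theorem}[ACC]\label{thm:acc}
Fix $n$ and a set $I\subset(0,1]$ satisfying the descending chain condition \textup{(DCC)}. Consider stratified germs of dimension $n$ with toric stratum such that the coefficients of $B$ lie in $I$.
\begin{enumerate}
\item For every real number $a$ there is $\varepsilon>0$, depending only on $n$, $I$ and $a$, such that $\mld_x(X,S'+B)\notin(a-\varepsilon,a)$ whenever $(1-\varepsilon)S\le S'\le S$.
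\item Fix a positive integer $\rho$. The numbers $\mld_x(X,bS+B)$, where $b\in I$ and $\rho(K_X+B)$ and $\rho S$ are Cartier, satisfy the ACC.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniform determinacy]\label{thm:det}
There is an absolute constant $C$ with the following property. Let $x\in X\to\Spec k[s]$ be flat, and suppose that the fibre $Z\ni x$ over $s=0$ is a Gorenstein toric singularity of dimension $d\ge1$. If the family is trivial modulo $s^l$ for some $l\ge Cd^3$, then $\mld_xX=\mld_xZ+1$.
\end{theorem}

These results rest on a lifting theorem which holds for any stratum. It involves the Mather log discrepancy $\hat a_F(Z)$ of \cite{dFEI08}, which equals $a_F(Z)$ when $Z$ is smooth.

\begin{theorem}[Lifting]\label{thm:lift}
Let $(x\in X,S+B)$ be a stratified germ such that $S$ has $c$ components and the coefficients of $B$ are at least $r$, where $0<r\le1$. For every divisor $F$ over $Z$ with centre $x$, there is a divisor $E$ over $X$ with centre $x$ such that
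\[
a_E(X,S+B)\le a_F(Z,B_Z),\qquad
a_E(X)\le c\bigl((1+r^{-1})\hat a_F(Z)+1\bigr).
\]
\end{theorem}

The first inequality alone is the easy half of adjunction. The point is that the second does not depend on the singularities of $X$. For instance, it carries Kawakita's theorem into higher dimension.

\begin{corollary}\label{crl:three}
Fix $n$ and a DCC set $I\subset(0,1]$. There is an integer $l$ such that, for every stratified germ of dimension $n$ with $Z$ a smooth threefold and with the coefficients of $B$ in $I$, some divisor $E$ computing $\mld_x(X,S+B)$ has $a_E(X)\le l$.
\end{corollary}

One is led to ask whether, on an arbitrary klt singularity, some computing divisor has bounded Mather log discrepancy. The answer is negative, and on quotient singularities the dividing value is one.

\begin{theorem}[Quotient singularities]\label{thm:quot}
\leavevmode
\begin{enumerate}
\item For every $d$ there is an integer $l$ such that, on a quotient singularity $x\in Z$ of dimension $d$ with $\mld_xZ\le1$, some divisor $F$ computing $\mld_xZ$ has $\hat a_F(Z)\le l$.
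\item For every rational number $a>1$, there are quotient singularities $x_m\in Z_m$ of a fixed dimension with $\mld_{x_m}Z_m=a$ such that the minimum of $\hat a_F(Z_m)$ over the computing divisors $F$ tends to infinity with $m$.
\end{enumerate}
\end{theorem}

The proof runs as follows. A divisor over $Z$ gives an arc, which we wish to move off $S$ at a controlled order. The usual lifting theorems for arcs \cite{EMY03}, \cite{El73} lose the order of a Jacobian ideal of defining equations, which grows with the embedding dimension. We instead project a Gorenstein cover of $X$ finitely to an affine space. An approximate arc then determines an approximate idempotent, and only the order of the different is lost (Lemma~\ref{lem:hensel}). The link between the different and idempotents is classical; see \cite{AB59}. The lift is unique, so it descends from the cover.

For a toric stratum we bound the Mather discrepancy by the flatness theorem (Proposition~\ref{prp:toric}). Lattice methods for toric discrepancies are due to Borisov \cite{Bo97} and Ambro \cite{Am06}. Our counterexample comes from a group element which reverses a large cyclic subgroup (Example~\ref{exl:cap}). It is related in spirit to the use of virtually free actions by Nakamura and Shibata \cite{NS26}.

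\section{Preliminaries}
The ground field $k$ is algebraically closed of characteristic zero. Germs are taken at closed points, and components of divisors which miss the point are discarded. We follow \cite{Ko13} for singularities of pairs. We write $a_E(X,\Delta)$ for the log discrepancy, and $\mld_x(X,\Delta)$ for its minimum over the divisors with centre $x$. A divisor with centre $x$ which attains the minimum is said to \emph{compute} it.

A \emph{divisorial valuation} is a positive rational multiple $v=q\ord_E$. Log discrepancies extend to such valuations by homogeneity. For a non-zero rational top form $\eta$, put
\[
v(\eta)=q(1+\ord_E\eta).
\]
By the ramification formula, this number is unchanged when $v$ is extended to a finite extension of the function field. In particular, log discrepancies are preserved by finite covers which are \'etale in codimension one.

Let $N$ be a positive rational number and $s$ a new variable. The \emph{Gauss extension} $v'(\sum_i h_is^i)=\min_i(v(h_i)+iN)$ is again divisorial, and
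\begin{equation}\label{eqn:gauss}
v'(\eta\wedge ds)=v(\eta)+N.
\end{equation}

\begin{definition}
Let $Z$ be a variety of dimension $d$ and let $v$ be a divisorial valuation centred at $x\in Z$. The \emph{Mather log discrepancy} of $v$ is
\[
\hat a_v(Z)=\min\{v(df_1\wedge\dots\wedge df_d)\mid f_1,\dots,f_d\in\sO_{Z,x}\}.
\]
We write $\hat a_F(Z)$ when $v=\ord_F$.
\end{definition}

The minimum is attained by general linear combinations of generators of the maximal ideal, hence by a system of parameters. Both kinds of log discrepancy are invariant under \'etale equivalence of germs.

For a stratified germ, $Z$ is normal and $B_Z$ is defined by $K_Z+B_Z=(K_X+S+B)|_Z$ \cite[section~4.2]{Ko13}. If the coefficients of $B$ lie in a DCC set $I$, then by the formula for the different those of $B_Z$ lie in a DCC set depending only on $I$.

We quote four results. The first is the precise inversion of adjunction for dlt pairs. It is derived in \cite{PIA26} from the lower semi-continuity of \cite{La26}, and we apply it to one component of $S$ at a time.

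\begin{theorem}[\cite{La26}, \cite{PIA26}]\label{thm:pia}
A stratified germ satisfies $\mld_x(X,S+B)=\mld_x(Z,B_Z)$.
\end{theorem}

\begin{theorem}[\cite{Am06}]\label{thm:ambro}
The minimal log discrepancies of toric pairs of a fixed dimension, with coefficients in a fixed DCC set, satisfy the ACC.
\end{theorem}

\begin{theorem}[{\cite[theorem~1.4]{K23}}]\label{thm:kawakita}
Given a DCC set, there is an integer $l$ such that for every smooth threefold germ $x\in Z$ and every boundary $\Delta$ with coefficients in that set, some divisor $F$ computing $\mld_x(Z,\Delta)$ has $a_F(Z)\le l$.
\end{theorem}

\begin{theorem}[Flatness, \cite{KL88}]\label{thm:flat}
There is an absolute constant $C_0$ such that $w=C_0d^2$ has the following property. Let $M$ and $N$ be dual lattices of rank $d$, and let $Q\subset M_\bR$ be a convex body. If the interval $\langle Q,\xi\rangle$ has length at least $w$ for every non-zero $\xi\in N$, then every translate of $Q$ meets $M$.
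\end{theorem}

\section{Lifting of divisors}
Let $R$ be a finite free algebra over a ring $P$, and suppose that $\Hom_P(R,P)$ is a free $R$-module with a generator $\lambda$. The \emph{different} is the element $\delta\in R$ defined by
\[
\Tr(h)=\lambda(\delta h)\qquad(h\in R).
\]
It is well defined up to a unit and commutes with base change.

This applies when $R$ is a complete Gorenstein local $k$-algebra with residue field $k$ and $P$ is the power series ring on a system of parameters. If $R$ is also normal, then $\delta$ defines the ramification divisor, by Dedekind's theorem at the primes of height one.

\begin{lemma}\label{lem:hensel}
Let $O=\kappa[[\tau]]$ for a field $\kappa$ of characteristic zero, and let $R$ be an $O$-algebra as above with different $\delta$. Let $\chi\colon R\to O$ be an $O$-linear map which is an algebra homomorphism modulo $\tau^N$. Suppose that $e=\ord_\tau\chi(\delta)$ satisfies $2e<N$. Then there is a unique $O$-algebra homomorphism $\chi'\colon R\to O$ congruent to $\chi$ modulo $\tau^{N-e}$.
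\end{lemma}

\begin{proof}
Define $\epsilon\in R$ by $\chi(h)=\lambda(\epsilon h)$. For $h,h'\in R$ we have
\[
\lambda\bigl((h\epsilon-\chi(h)\epsilon)h'\bigr)=\chi(hh')-\chi(h)\chi(h')\in\tau^NO.
\]
The pairing given by $\lambda$ is perfect, so
\begin{equation}\label{eqn:eigen}
h\epsilon\equiv\chi(h)\epsilon\pmod{\tau^NR}.
\end{equation}
Thus multiplication by $\epsilon$ is congruent to the map $h\mapsto\chi(h)\epsilon$, whose trace is $\chi(\epsilon)$. Since $\Tr(\epsilon)=\lambda(\delta\epsilon)=\chi(\delta)$, we obtain $\chi(\epsilon)\equiv\chi(\delta)$ modulo $\tau^N$. By \eqref{eqn:eigen} with $h=\epsilon$, the element $\iota=\epsilon/\chi(\delta)$ of $R[\tau^{-1}]$ satisfies
\[
\Tr(\iota)=1,\qquad\iota^2-\iota\in\tau^{N-2e}R.
\]

The ring $R'=R[\iota]$ is finite over the complete ring $O$. Hence it has an idempotent $\iota'$ congruent to $\iota$ modulo $\tau R'$. The trace of $\iota'$ is the dimension of $\iota'R[\tau^{-1}]$ over $\kappa((\tau))$. It is an integer congruent to one modulo $\tau$, and so it equals one. Projection to this factor is an algebra homomorphism $\chi'$, which maps $R'$ into $O$ by integrality.

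As $\chi'(\iota)$ is a unit, $\chi'(\epsilon)$ has order $e$. Applying $\chi'$ to \eqref{eqn:eigen} gives $\chi'\equiv\chi$ modulo $\tau^{N-e}$.

Let $\chi''$ be another such homomorphism. Since $N-e>e$, we have $\chi''(\iota)\equiv1$ modulo $\tau$. Then $\chi''(\iota')=1$, which forces $\chi''=\chi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lift}}]
Write $S=\sum_{i=1}^cS_i$, $B=\sum_jb_jB_j$, $d=\dim Z$ and $\hat a=\hat a_F(Z)$.

\textit{Step}~1.
The classes of $K_X$, $S_i$ and $B_j$ generate a finite subgroup of the local class group. Let $\pi\colon\tilde x\in\tilde X\to x\in X$ be the associated cover. It is \'etale in codimension one, its Galois group $G$ is abelian, and $\tilde x$ is the only point above $x$. The pull-backs of these divisors are Cartier. The variety $\tilde X$ is klt, and hence Gorenstein. Take semi-invariant equations $s_i$ of $\pi^*S_i$ and equations $h_j$ of $\pi^*B_j$.

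The cover is \'etale over the smooth locus of $X$, so $(\tilde X,\pi^*(S+B))$ is dlt. The scheme $\tilde Z$ defined by $s_1,\dots,s_c$ is a generically reduced complete intersection in $\tilde X$. It is therefore reduced and Gorenstein. By \cite[theorem~4.16]{Ko13} it is normal. We have $Z=\tilde Z/G$ and
\[
K_{\tilde Z}+\pi^*B|_{\tilde Z}=(\pi|_{\tilde Z})^*(K_Z+B_Z).
\]

Choose $f_1,\dots,f_d\in\sO_{X,x}$ whose restrictions to $Z$ form a system of parameters attaining $\hat a$. The completion $R$ of $\sO_{\tilde X,\tilde x}$ is finite and free over
\[
P=k[[f_1,\dots,f_d,s_1,\dots,s_c]].
\]
Let $\delta$ be its different. The form $df_1\wedge\dots\wedge df_d\wedge ds_1\wedge\dots\wedge ds_c$ is $\delta$ times a generator of the canonical module. Taking residues, we see that $df_1\wedge\dots\wedge df_d$ is $\delta|_{\tilde Z}$ times a generator on $\tilde Z$.

\textit{Step}~2.
Let $\kappa_0$ be an algebraic closure of the residue field of $F$. The completed valuation ring of $F$ gives an arc $\Spec\kappa_0[[t]]\to Z$ which induces $\ord_F$. Put $q=|G|$ and $\tau^q=t$. The arc lifts to $\gamma\colon\Spec\kappa_0[[\tau]]\to\tilde Z$, and $G$ is transitive on the lifts. Thus, for a primitive $q$-th root of unity $\zeta$, there is $g\in G$ with
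\begin{equation}\label{eqn:twist}
\gamma(\zeta\tau)=g\gamma(\tau).
\end{equation}

We measure orders so that $t$ has order one. Let $e$ and $\beta_j$ be the orders of $\gamma^*\delta$ and $\gamma^*h_j$. Step~1 gives
\begin{equation}\label{eqn:value}
a_F(Z,B_Z)=\hat a-e-\sum_jb_j\beta_j.
\end{equation}
This is positive, so $e\le\hat a$ and $\beta_j\le\hat a/r$. For each $i$, choose $N_i\in q^{-1}\bZ$ such that
\[
e+\frac{\hat a}{r}<N_i\le e+\frac{\hat a}{r}+1,\qquad g^*s_i=\zeta^{qN_i}s_i.
\]
The minimum $N$ of the $N_i$ satisfies $N>2e$ and $N-e>\beta_j$.

\textit{Step}~3.
Let $O=\kappa_0(u_1,\dots,u_c)[[\tau]]$ for indeterminates $u_i$, and define $P\to O$ by
\[
f_i\mapsto\gamma^*f_i,\qquad s_i\mapsto u_it^{N_i}.
\]
This agrees with $\gamma^*$ modulo $t^N$. Hence $\gamma^*$ defines an $O$-algebra homomorphism $R\otimes_PO\to O/t^NO$, under which $\delta$ has order $e$. Lift it to a linear map and apply Lemma~\ref{lem:hensel}. We obtain a unique arc $\gamma'\colon\Spec O\to\tilde X$ which lies over the given map $P\to O$ and is congruent to $\gamma$ modulo $t^{N-e}$.

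By \eqref{eqn:twist} and the choice of $N_i$, the arc $g^{-1}\gamma'(\zeta\tau)$ has the same two properties. So it equals $\gamma'$. It follows that the pull-back by $\gamma'$ of any function on $X$ is a power series in $t$.

\textit{Step}~4.
Let $v$ be the order along $\gamma'$. On $k[f_1,\dots,f_d,s_1,\dots,s_c]$ it is the iterated Gauss extension, with weights $N_i$, of the restriction of $\ord_F$ to $k(f_1,\dots,f_d)$. The function field of $\tilde X$ is finite over the field of fractions of this polynomial ring. Therefore $v$ is a divisorial valuation centred at $\tilde x$. By \eqref{eqn:gauss} and the congruence with $\gamma$,
\[
a_v(X)=\hat a+\sum_iN_i-e,\qquad v(S_i)=N_i,\qquad v(B_j)=\beta_j.
\]
Together with \eqref{eqn:value}, this gives $a_v(X,S+B)=a_F(Z,B_Z)$. Moreover
\[
a_v(X)\le\hat a+(c-1)e+c\Bigl(\frac{\hat a}{r}+1\Bigr)\le c\bigl((1+r^{-1})\hat a+1\bigr).
\]
By Step~3, the restriction of $v$ to the function field of $X$ is a positive integral multiple of some $\ord_E$. This $E$ satisfies both inequalities.
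\end{proof}

\section{Toric singularities}
Any point of a toric variety is \'etale equivalent to the fixed point of an affine toric variety. We may therefore assume that $Z=\Spec k[\sigma^\vee\cap M]$ for a cone $\sigma\subset N_\bR$ of dimension $d$, and that $x$ is the fixed point. Let $w$ be the number in Theorem~\ref{thm:flat}.

\begin{proposition}\label{prp:toric}
Let $(Z,\Delta)$ be a toric klt pair. There is $v\in N$ whose divisor computes $\mld_x(Z,\Delta)$ and such that the set
\[
\{m\in\sigma^\vee\cap M\mid\langle m,v\rangle\le2w\}
\]
generates $M$. In particular, $\hat a_v(Z)\le2dw$.
\end{proposition}

\begin{proof}
The minimal log discrepancy is the minimum of a linear function, positive on $\sigma\setminus\{0\}$, over the lattice points in the interior $\sigma^\circ$. Let $v$ be a vertex of the convex hull of the finitely many minimisers. For non-zero $\xi\in N$, the points $v+\xi$ and $v-\xi$ do not both lie in $\sigma^\circ$, since otherwise both would be minimisers. Hence some non-zero $m\in\sigma^\vee$ has $|\langle m,\xi\rangle|\ge\langle m,v\rangle$. It follows that the polytope
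\[
Q=\{m\in\sigma^\vee\mid\langle m,v\rangle\le w\},
\]
which contains the origin, has width at least $w$ in the direction $\xi$. By Theorem~\ref{thm:flat}, every translate of $Q$ meets $M$.

Thus the sets $m-Q$ for $m\in M$ form a locally finite closed covering of $M_\bR$. As $M_\bR$ is connected, $M$ is generated by the differences $m-m'$ for which $m-Q$ meets $m'-Q$. Such a difference has the form $p-p'$ with $p,p'\in Q$. Choose a lattice point $m_0$ in $p'+Q$. Then $m_0$ and $m_0+p-p'$ are both lattice points of $2Q$. Hence $2Q\cap M$ generates $M$.

Take linearly independent $m_1,\dots,m_d\in2Q\cap M$. The wedge product of the differentials of the corresponding monomials has value $\sum_i\langle m_i,v\rangle\le2dw$.
\end{proof}

The choice of a vertex matters. On the surface $y_1y_2=z^{2m}$, all $2m-1$ exceptional curves on the minimal resolution compute the minimal log discrepancy. The Mather log discrepancy is $2$ at the ends of the chain and $m+1$ in the middle.

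\section{Quotient singularities}
Let $V=\bA^d$, let $G\subset\mathrm{GL}_d(k)$ be a finite group without reflections, and let $x$ be the image of the origin in $Z=V/G$. Every quotient singularity is \'etale equivalent to such a germ. Identify the roots of unity with $\bQ/\bZ$. For $g\in G$, represent the eigenvalues by exponents $e_1,\dots,e_d$ in $(0,1]$, so that the eigenvalue one has exponent one, and put $\age g=\sum_ie_i$.

We recall the standard description of divisors over $x$; see \cite{Bo97}, \cite{IR96}. Let $v$ be an extension of $\ord_F$ to $k(V)$. A generator $g$ of its inertia group has eigencoordinates $y_i$ with $v(y_i)\equiv e_i$ modulo $\bZ$. Since $v(y_i)>0$, we have
\begin{equation}\label{eqn:age}
v(y_i)\ge e_i,\qquad a_F(Z)=a_v(V)\ge\age g.
\end{equation}
Conversely, the monomial valuation with weights $e_i$ is integral on $k(Z)$. Thus $\mld_xZ$ is the minimum of $\age g$ over $G$.

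\begin{proposition}\label{prp:quot}
Suppose that $G$ has a normal abelian subgroup $A$ of index at most $J$, and that $a=\mld_xZ$ is at most one. Then some divisor $F$ computing $\mld_xZ$ has $\hat a_F(Z)\le2dwJ$.
\end{proposition}

\begin{proof}
\textit{Step}~1.
Take $g$ of age $a$. It permutes the weight spaces of $A$. An orbit of length $p$ contributes exponents $e,e+1/p,\dots,e+(p-1)/p$ with $0<e\le1/p$, whose sum exceeds $(p-1)/2$. Hence all orbits have length at most two.

If an orbit of length two exists, then $g^2$ preserves every weight space, and $\age g^2\le2a-1\le a$. Replacing $g$ by $g^2$ if necessary, we may assume that $g$ preserves every weight space. Then the group $H$ generated by $g$ and $A$ is abelian, and the toric singularity $V/H$ has minimal log discrepancy $a$.

Diagonalise $H$ in coordinates $y_1,\dots,y_d$, and take $v$ for $V/H$ as in Proposition~\ref{prp:toric}. Its restriction to $k(Z)$ is integral and has log discrepancy $a$. So it equals $\ord_F$ for a computing divisor $F$. Let $L$ be the span of the $H$-invariant monomials of value at most $2w$.

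\textit{Step}~2.
We claim that for each $h\in G\setminus H$, some monomial $f\in L$ has $v(h^*f-f)\le2w$. Otherwise the initial form of $h^*f$ with respect to $v$ is $f$ for all these monomials. Let $\ell_i$ be the initial form of $h^*y_i$. The exponents of the monomials in $L$ generate the lattice $M$ of $V/H$, so
\[
\prod_i\ell_i^{m_i}=\prod_iy_i^{m_i}\qquad\text{for all }m\in M.
\]
Applying this to $y_i^{|H|}$ gives $\ell_i=c_iy_i$ for constants $c_i$. Applying it to all $m$ then gives $h_0=\diag(c_1,\dots,c_d)\in H$. The element $hh_0^{-1}$ acts trivially on the initial forms of linear functions. It is unipotent and of finite order, hence trivial. This contradiction proves the claim.

\textit{Step}~3.
Let $f\in L$ be general. By Step~2, its $G$-orbit has $[G:H]$ elements, and $v(f-f')\le2w$ for each other element $f'$ of the orbit. Let $\Phi(T)=\sum_j\phi_jT^j$ be the monic polynomial whose roots form this orbit. Then $\phi_j\in\sO_Z$ and
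\[
\Phi'(f)\,df=-\sum_jf^j\,d\phi_j,\qquad v(\Phi'(f))\le2w(J-1).
\]
Take the wedge product of these identities for $d$ general elements $f_1,\dots,f_d$ of $L$. As $v(df_1\wedge\dots\wedge df_d)\le2dw$, the left-hand side has value at most $2dwJ$. The right-hand side has value at least $\hat a_F(Z)$.
\end{proof}

When $a>1$, the replacement of $g$ by $g^2$ in Step~1 can increase the age. This produces the counterexample.

\begin{example}\label{exl:cap}
Let $a>1$ be rational. Write $a-1/2=d/q$ with integers $d,q\ge4$ such that $q$ is even. Let $\zeta$ be the root of unity with exponent $1/q$, and let $\iota$ be the involution of $V$ which exchanges $y_1$ and $y_2$. For $m\ge1$, consider the group
\[
G_m=\{\zeta^j\iota^j\diag(\omega,\omega^{-1},1,\dots,1)\mid1\le j\le q,\ \omega^m=1\}.
\]
It contains no reflections. Put $Z_m=V/G_m$.

For odd $j$, the eigenvalues are $\zeta^j$ with multiplicity $d-1$ and $-\zeta^j$. The age is $d/q+1/2=a$ when $j=1$. When $j=2$, the first two exponents have a positive sum congruent to $4/q$, so the age is at least $2d/q$. For odd $j\ge3$ the age is at least $3(d-1)/q$, and for even $j\ge4$ it is at least $4(d-2)/q$. Thus every element with $j\ne1$ has age at least $2d/q=2a-1>a$, and the minimal log discrepancy of $Z_m$ is $a$.

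Let $F$ be a computing divisor and extend $\ord_F$ to a valuation $v$ of $k(V)$. By \eqref{eqn:age}, the corresponding element has $j=1$. Hence $v(\fm)\ge1/q$ for the maximal ideal $\fm$ of the origin in $V$.

The vector field $\theta=y_1\partial_1-y_2\partial_2$ kills each monomial in which $y_1$ and $y_2$ have equal exponents. In any other monomial of a $G_m$-invariant function, these exponents differ by at least $m$. So $\theta f\in\fm^m$ for every invariant $f$. By Cramer's rule, the Jacobian determinant of any $d$ invariants, multiplied by $y_1$, lies in $\fm^m$. The determinant itself lies in $\fm^{m-1}$, and
\[
\hat a_F(Z_m)\ge a+\frac{m-1}{q}.
\]
\end{example}

\section{Proof of theorems}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:bound}}]
By Proposition~\ref{prp:toric}, some divisor $F$ computing $\mld_x(Z,B_Z)$ has $\hat a_F(Z)\le2C_0n^3$. Let $E$ be the divisor which Theorem~\ref{thm:lift} produces from $F$. It computes $\mld_x(X,S+B)$ by Theorem~\ref{thm:pia}, and $a_E(X)\le Cn^4/r$ for an absolute constant $C$. This is the first assertion.

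Let $E'$ compute $\mld_x(X,bS+B)$ with $b<1$. We have
\[
a_{E'}(X,bS+B)\le a_E(X,bS+B),\qquad a_{E'}(X,S+B)\ge a_E(X,S+B).
\]
Subtraction gives $\ord_{E'}S\le\ord_ES$. Adding $b$ times this to the first inequality yields $a_{E'}(X,B)\le a_E(X,B)\le l$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:acc}}]
Let $r$ be the minimum of $I\cup\{1\}$, and take $l$ and $E$ from the first part of Theorem~\ref{thm:bound}. Put $a_0=\mld_x(X,S+B)$. By Theorems~\ref{thm:pia} and~\ref{thm:ambro}, $a_0$ lies in an ACC set depending only on $n$ and $I$. Choose $0<\varepsilon<1$ so that this set misses the interval $(a-(l+1)\varepsilon,a)$. Since $\ord_ES\le a_E(X)\le l$, we have
\[
a_0\le\mld_x(X,S'+B)\le a_0+l\varepsilon.
\]
The first assertion follows.

For the second, Theorem~\ref{thm:bound} provides for every $b$ a computing divisor $E$ with $0\le\ord_ES\le a_E(X,B)\le l$. Both numbers lie in $\rho^{-1}\bZ$, so they take finitely many values. As $b$ ranges over a DCC set, the numbers $a_E(X,B)-b\ord_ES$ satisfy the ACC.
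\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:det}}]
The germ $X$ is normal and Gorenstein, and $(X,Z)$ is plt by inversion of adjunction. Since $Z$ is Cartier, Theorem~\ref{thm:pia} gives $\mld_xX\ge\mld_xZ+1$.

Take $F$ computing $\mld_xZ$ with $\hat a=\hat a_F(Z)\le2C_0d^3$, and assume that $l>2\hat a$. Fix an isomorphism $\sO_X/(s^l)\simeq\sO_Z[s]/(s^l)$ over $k[s]$. Through it, lift a system of parameters on $Z$ attaining $\hat a$ to functions $f_1,\dots,f_d$ on $X$. Modulo $s^l$, the different of $\hat\sO_{X,x}$ over $k[[f_1,\dots,f_d,s]]$ is a unit multiple of that of $\hat\sO_{Z,x}$ over $k[[f_1,\dots,f_d]]$. The latter has order $e=\hat a-a_F(Z)$ along $F$.

The arc of $F$, together with $s\mapsto ut$ for an indeterminate $u$, defines a homomorphism from $\hat\sO_{X,x}$ to $\kappa_0(u)[[t]]/(t^l)$. The different has order $e<l/2$ under it. Lemma~\ref{lem:hensel} gives an arc in $X$, along which the $f_i$ are the same series as on the arc of $F$, $s$ is $ut$, and the different has order $e$. As in Step~4 of the proof of Theorem~\ref{thm:lift}, this arc induces an integral divisorial valuation centred at $x$ with log discrepancy $\hat a+1-e=\mld_xZ+1$.
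\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{crl:three}}]
The coefficients of $B_Z$ lie in a fixed DCC set. Theorem~\ref{thm:kawakita} bounds $\hat a_F(Z)=a_F(Z)$ for some computing divisor $F$. Apply Theorems~\ref{thm:lift} and~\ref{thm:pia}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:quot}}]
By Jordan's theorem, the number $J$ in Proposition~\ref{prp:quot} can be chosen to depend only on $d$. This proves the first assertion. The second is Example~\ref{exl:cap}.
\end{proof}

\end{document}
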